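\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the weighted tail approximations\\ for space-time heteroscedastic extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Einmahl, Ferreira, de Haan, Neves and Zhou obtained weighted Gaussian approximations for the sequential tail empirical processes and the pooled tail quantile process of non-stationary, spatially dependent data. We give a short proof of their theorem, under the same conditions and for every real extreme value index. The empirical processes are controlled by one elementary maximal inequality. The quantile approximation is then a deterministic consequence, all the way up to the sample maximum. In particular it holds almost surely, and not only in probability.
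\end{abstract}

\noindent{\scriptsize\textbf{MSC2020 SUBJECT CLASSIFICATIONS:}} Primary 62G32, 62G30; secondary 60F17, 60G70.

\section{Introduction}

In the model of heteroscedastic extremes \citep{EHZ16,HKN15} all observations have tails that are asymptotically proportional to one reference tail. The proportionality factor is called the scedasis. \citet{EFHNZ}, henceforth EFHNZ, let it vary in time and in space, and allow dependence between locations.

Their data are independent vectors $(X_{i,1},\ldots,X_{i,m})$, $i=1,\ldots,n$, whose laws may depend on $n$. The number $m$ of locations is fixed, and $X_{1:N}\le\cdots\le X_{N:N}$ are the order statistics of all $N:=nm$ observations. Each $X_{i,j}$ has a continuous distribution function $F_{i,j}$. There is a continuous distribution function $F_0$, with right endpoint $x^*$, for which
\[
\lim_{x\uparrow x^*}\frac{1-F_{i,j}(x)}{1-F_0(x)}=c\Bigl(\frac in,j\Bigr).
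\]
The functions $c(\cdot,j)$ are positive and continuous on $[0,1]$, and are normalized by
\[
\sum_{j=1}^mC_j(1)=1,\qquad\text{where } C_j(t):=\frac1m\int_0^tc(u,j)\,du.
\]

All inference in EFHNZ rests on their Theorem 1, which approximates a) the $m$ sequential tail empirical processes and b) the tail quantile process of the pooled sample. (We refer throughout to the arXiv version.) Their proof of a) starts from the weighted limit theorem for one location in \citet{EHZ16}. It changes variables twice, using an expansion of \citet{DHL06}, and then joins the locations. Their proof of b) uses the lemma of \citet{V72} away from zero. Near zero it needs linear in-probability bounds for the pooled order statistics and four further estimates, an upper and a lower one on each of two ranges.

Later weighted limit theorems cover heterogeneous heavy-tailed data \citep{EH23}, univariate heteroscedastic time series \citep{JB24}, and bivariate heavy-tailed data with a changing tail copula, under smoothness and rate conditions on the latter \citep{HH24}. For i.i.d.\ data spread over many subsamples, \citet{CLZ21} invert a weighted approximation of the tail empirical process. Their inversion excludes the top $k^\delta$ of the $k$ upper order statistics, which they treat separately. We know of no other proof of the full theorem of EFHNZ.

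The proof given here starts from no limit theorem for empirical processes, and uses no chaining, entropy bound or strong approximation. It has three steps.
\begin{enumerate}
\item We apply one monotone map to all observations and compute the marginal tail probabilities (Lemma \ref{lem:marg}). No process has to be time-changed afterwards.
\item We prove a maximal inequality for independent variables with arbitrary distributions (Lemma \ref{lem:max}). Its second moment version handles the weight and its fourth moment version gives equicontinuity. This yields a).
\item We deduce b) path by path, with no splitting of the range (Lemma \ref{lem:inv}). An empirical distribution function jumps at each order statistic, whereas its approximation is continuous. So no order statistic can lie where the error bound is less than half a jump. This remark replaces the linear bounds.
\end{enumerate}

The devices in step 2 are classical. Symmetrization for weighted empirical processes of non-identically distributed data is in \citet{MZ84}. Applying a maximal inequality one coordinate at a time goes back to \citet{W69}. Treating a neighbourhood of zero separately is standard for weighted processes; see \citet{OR74}. In step 3, evaluating the approximation at the empirical quantile is the idea behind Vervaat's lemma and the inversion of \citet{CLZ21}. We have not seen the jump used elsewhere to carry that idea up to the sample maximum.

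Section 2 states the conditions and the results, and Section 3 contains the proofs.

\section{Results}

Put $U_0(z):=F_0^{\leftarrow}(1-1/z)$ and
\[
h(s):=\frac{s^{-\gamma}-1}{\gamma},\qquad s>0.
\]
Expressions in $\gamma$ are read as limits when $\gamma=0$, and $[x]$ is the integer part of $x$. The conditions are those of EFHNZ.
\begin{itemize}
\item[\textbf{(i)}] Dependence. The copula of $(X_{i,1},\ldots,X_{i,m})$ is the same for all $i$ and $n$, and lies in a multivariate max-domain of attraction. In particular, the uniform variables $\xi_{i,j}:=1-F_{i,j}(X_{i,j})$ have tail copulas
\[
R_{j_1,j_2}(x,y):=\lim_{\tau\downarrow0}\tau^{-1}P(\xi_{i,j_1}\le\tau x,\ \xi_{i,j_2}\le\tau y),\qquad x,y\ge0.
\]
\item[\textbf{(ii)}] Scedasis. For an eventually decreasing function $A_1$ that tends to $0$ at infinity,
\[
\sup_{n}\max_{i,j}\Bigl|\frac{1-F_{i,j}(x)}{1-F_0(x)}-c\Bigl(\frac in,j\Bigr)\Bigr|=O\Bigl(A_1\Bigl(\frac1{1-F_0(x)}\Bigr)\Bigr),\qquad x\uparrow x^*.
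\]
\item[\textbf{(iii)}] Second order. There are $\gamma\in\mathbb R$, $\rho<0$, a positive function $\tilde a_0$, and a function $A_0$ of eventually constant sign that tends to $0$, such that
\[
\lim_{z\to\infty}\frac1{A_0(z)}\Bigl(\frac{U_0(zx)-U_0(z)}{\tilde a_0(z)}-\frac{x^\gamma-1}\gamma\Bigr)=\Psi_{\gamma,\rho}(x):=\frac{x^{\gamma+\rho}-1}{\gamma+\rho},\qquad x>0,
\]
where $\Psi_{\gamma,\rho}(x)=\log x$ if $\gamma+\rho=0$.
\item[\textbf{(iv)}] Intermediate sequence. The integers $k=k(n)$ satisfy $k\to\infty$, $k/n\to0$ and, for all $\lambda>0$ and all $j$,
\[
\sqrt k\,A_1(\lambda n/k)\to0,\qquad\sqrt k\,A_0(n/k)\to0,\qquad\sqrt k\sup_{|u-v|\le1/n}|c(u,j)-c(v,j)|\to0.
\]
\end{itemize}

As in EFHNZ, the normalizing functions $a_0>0$ and $b_0$ are those of Corollary 2.3.7 in \citet{HF06}. That corollary provides a function $A=O(|A_0|)$ such that, for every $\delta>0$ and all sufficiently large $z$ and $zx$,
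\[
\Bigl|\frac{U_0(zx)-b_0(z)}{a_0(z)}-\frac{x^\gamma-1}\gamma-A(z)\overline\Psi(x)\Bigr|\le|A(z)|\,x^{\gamma+\rho}\max(x^\delta,x^{-\delta}).
\]
Here $\overline\Psi(x)=x^{\gamma+\rho}/(\gamma+\rho)$, or $\log x$ if $\gamma=-\rho$. Take $\delta=-\rho$ and $x=1/s$. Since $\overline\Psi(x)=O(x^\gamma)$ on $[1/T,\infty)$, we get for every $T>0$
\begin{equation}\label{eq:second}
\sup_{0<s\le T}s^\gamma\Bigl|\frac{U_0(z/s)-b_0(z)}{a_0(z)}-h(s)\Bigr|=O(|A_0(z)|),\qquad z\to\infty.
\end{equation}
Also $|A_0|$ is regularly varying (Theorem 2.3.3 of the same book), so $\sqrt kA_0(N/k)\to0$. Nothing else from (iii) is needed. We abbreviate $a:=a_0(N/k)$ and $b:=b_0(N/k)$.

A Skorokhod construction means one probability space that carries the limit process and, for each $n$, a copy of the $n$-th sample.

\begin{thm}\label{thm:main}
Assume (i)--(iv). There is a Skorokhod construction with jointly Gaussian bivariate Wiener processes $W_1,\ldots,W_m$, satisfying
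\begin{equation}\label{eq:cov}
\begin{split}
\operatorname{Cov}\bigl(W_{j_1}(s_1,C_{j_1}(t_1)),W_{j_2}(s_2,C_{j_2}(t_2))\bigr)&=\sigma_{j_1,j_2}(s_1,s_2,t_1,t_2)\\
&:=\frac1m\int_0^{t_1\wedge t_2}R_{j_1,j_2}\bigl(s_1c(u,j_1),s_2c(u,j_2)\bigr)\,du,
\end{split}
\end{equation}
on which the following statements hold with probability one as $n\to\infty$.
\begin{description}
\item[a) Tail empirical distribution functions.] Let $x_1:=-1/\gamma$ if $\gamma<0$ and $x_1:=\infty$ otherwise. For all $x_0$ with $1+\gamma x_0>0$ and all $0\le\eta<1/2$,
\begin{multline*}
\max_{1\le j\le m}\ \sup_{x_0\le x<x_1}\ \sup_{0\le t\le1}(1+\gamma x)^{\eta/\gamma}\biggl|\sqrt k\Bigl(\frac1k\sum_{i=1}^{[nt]}\one_{\{(X_{i,j}-b)/a>x\}}-(1+\gamma x)^{-1/\gamma}C_j(t)\Bigr)\\
-W_j\bigl((1+\gamma x)^{-1/\gamma},C_j(t)\bigr)\biggr|\longrightarrow0.
\end{multline*}
\item[b) Tail empirical quantile function.] Let $W(s):=\sum_{j=1}^mW_j(s,C_j(1))$. For all $\eps>0$ and $T>0$,
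\[
\sup_{\frac1{2k}\le s\le T}s^{-1/2+\eps}\Bigl|s^{\gamma+1}\sqrt k\Bigl(\frac{X_{N-[ks]:N}-b}{a}-\frac{s^{-\gamma}-1}{\gamma}\Bigr)-W(s)\Bigr|\longrightarrow0.
\]
\end{description}
\end{thm}

This is Theorem 1 of EFHNZ, who state b) in probability. Subtracting the expansion in b) at $s=1$ from the one at $s$ gives their Corollary 2.

\begin{cor}\label{cor:exc}
On the same construction, almost surely, for all $\eps>0$ and $T>0$,
\[
\sup_{\frac1{2k}\le s\le T}\bigl(1\wedge s^{\gamma+1/2+\eps}\bigr)\Bigl|\sqrt k\Bigl(\frac{X_{N-[ks]:N}-X_{N-k:N}}a-h(s)\Bigr)-\bigl(s^{-\gamma-1}W(s)-W(1)\bigr)\Bigr|\longrightarrow0.
\]
\end{cor}

Their Theorem 3, on the estimator $\widehat C_j(t):=k^{-1}\sum_{i\le nt}\one_{\{X_{i,j}>X_{N-k:N}\}}$, also follows in a few lines.

\begin{thm}\label{thm:C}
On the same construction, almost surely,
\[
\max_{1\le j\le m}\sup_{0\le t\le1}\bigl|\sqrt k\bigl(\widehat C_j(t)-C_j(t)\bigr)-\bigl\{W_j(1,C_j(t))-C_j(t)W(1)\bigr\}\bigr|\longrightarrow0.
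\]
Furthermore, for all $j_1,j_2$ and $T>0$,
\[
\sup_{0\le t\le1}\ \sup_{0\le s_1,s_2\le T}\Bigl|\frac1k\sum_{i=1}^{[nt]}\one_{\{X_{i,j_1}>X_{N-[ks_1]:N},\ X_{i,j_2}>X_{N-[ks_2]:N}\}}-\sigma_{j_1,j_2}(s_1,s_2,t,t)\Bigr|\stackrel P\longrightarrow0.
\]
\end{thm}

EFHNZ derive their two tests and the asymptotics of their likelihood estimator from these statements. We do not revisit those derivations.

\section{Proofs}

Define
\[
V_{i,j}:=\inf\{s>0:X_{i,j}>b+ah(s)\}\in[0,\infty],\qquad G_{n,j}(s,t):=\frac1k\sum_{i=1}^{[nt]}\one_{\{V_{i,j}<s\}}.
\]
Thus $V_{i,j}$ is a non-increasing function of $X_{i,j}$, and the function is the same for all $i,j$. Because $h$ is continuous and strictly decreasing,
\begin{equation}\label{eq:V}
V_{i,j}<s\iff X_{i,j}>b+ah(s),\qquad\text{and}\qquad X_{i,j}=b+ah(V_{i,j})\ \text{ if }0<V_{i,j}<\infty.
\end{equation}
We shall use the identity
\begin{equation}\label{eq:h}
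h(sy)-h(s)=s^{-\gamma}h(y)
\end{equation}
and the single weight
\[
w(s):=\sqrt s\,(2+|\log s|),\qquad w(0):=0.
\]
It is continuous and increasing. On bounded intervals, $s=O(w(s))$ and $w(s)=O(s^\beta)$ for every $\beta<1/2$.

Besides Lindeberg's central limit theorem, we use three general facts from \citet{VW96}.
\begin{itemize}
\item \emph{L\'evy's inequality} (Proposition A.1.2). Partial sums $S_1,\ldots,S_n$ of independent symmetric random vectors satisfy $P(\max_l\|S_l\|>x)\le2P(\|S_n\|>x)$ in the supremum norm. Hence $E\max_l\|S_l\|^p\le2E\|S_n\|^p$ for $p>0$.
\item \emph{The criterion for weak convergence} (Sections 1.5 and 1.6). Let $Y_n$ be locally bounded $\mathbb R^m$-valued processes on $[0,\infty)\times[0,1]$ whose finite-dimensional distributions converge. Suppose they are asymptotically equicontinuous on each $[0,T]\times[0,1]$: the modulus of continuity at distance $\delta$ tends to $0$ in probability as $n\to\infty$ and then $\delta\downarrow0$. Then $Y_n$ converges weakly, for the locally uniform topology, to a process $Y$ with continuous paths.
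\item \emph{Almost sure representation} (Theorem 1.10.4 and Addendum 1.10.5). In that case, copies of $Y$ and of the samples underlying the $Y_n$ can be placed on one probability space so that $Y_n\to Y$ locally uniformly, almost surely.
\end{itemize}

Two lemmas prepare part a).

\begin{lem}\label{lem:marg}
For each $T>0$, uniformly in $i$, $j$, $0<s\le T$ and $0\le t\le1$,
\[
P(V_{i,j}<s)=\frac{ks}N\Bigl\{c\Bigl(\frac in,j\Bigr)+o(k^{-1/2})\Bigr\},\qquad EG_{n,j}(s,t)=s\bigl\{C_j(t)+o(k^{-1/2})\bigr\}.
\]
\end{lem}

\begin{proof}
Fix $\delta>0$ and put $y_\pm:=1\pm\delta/\sqrt k$, so that $\sqrt k\,h(y_\pm)\to\mp\delta$. By \eqref{eq:second} and \eqref{eq:h}, uniformly in $0<s\le T$,
\[
\frac{U_0\bigl(N/(ksy_\pm)\bigr)-b}a-h(s)=\frac{s^{-\gamma}}{\sqrt k}\bigl(\mp\delta+o(1)\bigr).
\]
So for large $n$ the point $b+ah(s)$ lies between these two quantiles. Since $F_0$ is continuous, $1-F_0(U_0(z))=1/z$, and therefore
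\[
\frac{ks}Ny_-\le1-F_0(b+ah(s))\le\frac{ks}Ny_+.
\]
At $x=b+ah(s)$ the error in (ii) is thus $O(A_1(N/(2Tk)))=o(k^{-1/2})$. As $\delta$ is arbitrary, the first claim follows from \eqref{eq:V}. The second follows by summation, because (iv) gives $N^{-1}\sum_{i\le nt}c(i/n,j)=C_j(t)+o(k^{-1/2})$ uniformly in $t$.
\end{proof}

In particular, for large $n$ all $V_{i,j}$ are positive outside a null set, which we discard.

\begin{lem}\label{lem:max}
Let $V_1,\ldots,V_n$ be independent with values in $[0,\infty]$. For a Borel set $B\subset[0,\infty)\times[0,1]$ put $e_i(s,t):=\one_{\{(V_i,i/n)\in B,\ V_i<s,\ i/n\le t\}}$ and
\[
\Delta(B):=\sup_{s\ge0,\ 0\le t\le1}\Bigl|\sum_{i=1}^n\bigl(e_i(s,t)-Ee_i(s,t)\bigr)\Bigr|,\qquad\mu(B):=\sum_{i=1}^nP\bigl((V_i,i/n)\in B\bigr).
\]
Then $E\Delta(B)^2\le16\mu(B)$ and $E\Delta(B)^4\le192\bigl(\mu(B)^2+\mu(B)\bigr)$.
\end{lem}

\begin{proof}
The suprema can be taken over rational $(s,t)$, so they are measurable. Let $(e_i')$ be an independent copy of $(e_i)$, and let $\theta_i$ be independent fair signs, independent of both. For $p\in\{2,4\}$, Jensen's inequality and symmetry give
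\[
E\Delta(B)^p\le E\sup_{s,t}\Bigl|\sum_i(e_i-e_i')\Bigr|^p=E\sup_{s,t}\Bigl|\sum_i\theta_i(e_i-e_i')\Bigr|^p\le2^pE\sup_{s,t}\Bigl|\sum_i\theta_ie_i\Bigr|^p.
\]
Condition on the $V_i$, and let $\nu$ be the number of points $(V_i,i/n)$ in $B$. As $t$ varies, $\sum_i\theta_ie_i(\cdot,t)$ runs through the partial sums of the vectors $\theta_ie_i(\cdot,1)$. L\'evy's inequality lets us set $t=1$ at the cost of a factor $2$. As $s$ varies, $\sum_i\theta_ie_i(s,1)$ runs through partial sums of $\nu$ signs, arranged by increasing $V_i$. At the cost of another factor $2$ we may keep only their full sum $S$. Hence $E\Delta(B)^p\le2^{p+2}ES^p$. Finally, $ES^2=E\nu=\mu(B)$ and $ES^4\le3E\nu^2\le3(\mu(B)^2+\mu(B))$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} a)}]
Put $Z_{n,j}:=\sqrt k(G_{n,j}-EG_{n,j})$ and $Y_{n,j}(s,t):=Z_{n,j}(s,t)/w(s)$, with $Y_{n,j}(0,t):=0$. For large $n$ the $Y_{n,j}$ have bounded paths, by Lemma \ref{lem:marg}. We check the criterion for weak convergence for $(Y_{n,1},\ldots,Y_{n,m})$.

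\emph{Finite-dimensional distributions.} Write $p_{i,j}(s):=P(V_{i,j}<s)$. The event $\{V_{i,j}<s\}$ is contained in $\{\xi_{i,j}\le p_{i,j}(s)\}$ and has the same probability. The convergence in (i) is locally uniform, since the functions involved are $1$-Lipschitz in $x$ and in $y$. Taking $\tau=k/N$ and using Lemma \ref{lem:marg}, we find
\begin{equation}\label{eq:joint}
\begin{split}
\frac1k\sum_{i=1}^{[nt]}P(V_{i,j_1}<s_1,V_{i,j_2}<s_2)&=\frac1N\sum_{i=1}^{[nt]}R_{j_1,j_2}\bigl(s_1c(\tfrac in,j_1),s_2c(\tfrac in,j_2)\bigr)+o(1)\\
&\longrightarrow\sigma_{j_1,j_2}(s_1,s_2,t,t).
\end{split}
\end{equation}
Also $k^{-1}\sum_ip_{i,j_1}(s_1)p_{i,j_2}(s_2)=O(k/n)$. So the covariances of the $Z_{n,j}$ converge to \eqref{eq:cov}. Any finite vector of values of the $Z_{n,j}$ is a sum over $i$ of independent centred vectors with entries bounded by $k^{-1/2}$. Lindeberg's theorem gives its asymptotic normality.

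\emph{Equicontinuity.} Fix $j$ and $T\ge1$, and apply Lemma \ref{lem:max} to $V_{1,j},\ldots,V_{n,j}$. First let $B=[0,u)\times[0,1]$. By Lemma \ref{lem:marg}, for large $n$ we have $\mu(B)\le2ku$ for all $0<u\le T$, so
\begin{equation}\label{eq:L2}
E\sup_{s\le u,\ t\le1}Z_{n,j}(s,t)^2\le32u.
\end{equation}
Summing over the blocks $e^{-l-1}<s\le e^{-l}$ gives, for every integer $r\ge0$,
\begin{equation}\label{eq:zero}
E\sup_{s\le e^{-r},\ t\le1}Y_{n,j}(s,t)^2\le\sum_{l\ge r}\frac{32e^{-l}}{w(e^{-l-1})^2}=\sum_{l\ge r}\frac{32e}{(l+3)^2}.
\end{equation}

Next fix $0<\delta<1$ and let $B$ run through the $O(1/\delta)$ non-empty strips of $[0,T)\times[0,1]$ given by
\[
l\delta\le s<(l+2)\delta\qquad\text{or by}\qquad l\delta<t\le(l+2)\delta,\qquad l=0,1,\ldots.
\]
Each $\mu(B)/k$ is an increment of $EG_{n,j}$. By Lemma \ref{lem:marg} it is at most $K\delta$ for large $n$, with $K$ independent of $\delta$. Moving one coordinate of $(s,t)\in[0,T]\times[0,1]$ by at most $\delta$ changes the rectangle $[0,s)\times[0,t]$ only within one strip $B$. It therefore changes $Z_{n,j}$ by at most $2\Delta(B)/\sqrt k$. So the modulus of continuity of $Z_{n,j}$ at distance $\delta$ is at most $4M$, where $M:=\max_B\Delta(B)/\sqrt k$, and
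\[
\limsup_{n\to\infty}EM^4\le\limsup_{n\to\infty}\sum_B192\Bigl(K^2\delta^2+\frac{K\delta}k\Bigr)=O(\delta).
\]
Thus $Z_{n,j}$ is asymptotically equicontinuous, and its supremum is bounded in probability by \eqref{eq:L2}. Hence $Y_{n,j}$ is asymptotically equicontinuous on $[e^{-r-1},T]\times[0,1]$, where $1/w$ is bounded and uniformly continuous. The bound \eqref{eq:zero} tends to $0$ as $r\to\infty$, so the same holds on $[0,T]\times[0,1]$.

\emph{Conclusion.} There is now a Skorokhod construction on which, almost surely, $Y_{n,j}\to Y_j$ locally uniformly for all $j$, with $Y_j$ continuous. Since $C_j$ is strictly increasing, we can define
\[
W_j(s,C_j(t)):=w(s)Y_j(s,t).
\]
These processes are continuous, centred and jointly Gaussian, with covariance \eqref{eq:cov}. As $R_{j,j}(x,y)=x\wedge y$, each $W_j$ is a standard bivariate Wiener process on $[0,\infty)\times[0,C_j(1)]$. By Lemma \ref{lem:marg} and $s=O(w(s))$ we may replace $EG_{n,j}(s,t)$ by $sC_j(t)$. Hence almost surely, for all $T>0$,
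\begin{equation}\label{eq:key}
\max_{j}\sup_{0<s\le T,\ 0\le t\le1}\frac{\bigl|\sqrt k\bigl(G_{n,j}(s,t)-sC_j(t)\bigr)-W_j(s,C_j(t))\bigr|}{w(s)}\longrightarrow0.
\end{equation}
Put $s=(1+\gamma x)^{-1/\gamma}$, that is $x=h(s)$, and $T=(1+\gamma x_0)^{-1/\gamma}$. Part a) follows from \eqref{eq:V} and $w(s)=O(s^\eta)$.
\end{proof}

Part b) rests on the next lemma. It involves no probability, and ties are allowed.

\begin{lem}\label{lem:inv}
Let $T>0$, and let $W$ be a continuous function on $[0,2T]$ with $|W|\le Kw$ for a constant $K$. For each $n$ let $v_1\le\cdots\le v_N$ be points of $(0,\infty]$, and put $G_n(u):=k^{-1}\#\{r:v_r<u\}$, where $k\to\infty$. Suppose that
\[
\delta_n:=\sup_{0<u\le2T}\frac{|\sqrt k(G_n(u)-u)-W(u)|}{w(u)}\longrightarrow0.
\]
Then $q_n(s):=v_{[ks]+1}$ converges to $s$ uniformly on $[0,T]$, and for every $\eta<1/2$,
\[
\sup_{\frac1{2k}\le s\le T}s^{-\eta}\bigl|s^{\gamma+1}\sqrt k\bigl(h(q_n(s))-h(s)\bigr)-W(s)\bigr|\longrightarrow0.
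\]
\end{lem}

\begin{proof}
We may assume $\eta\ge0$. All estimates below hold for large $n$, uniformly in $s$. Let $0\le s\le T$. Since $G_n(2T)>T$, the point $q:=q_n(s)$ exists and lies in $(0,2T)$. By its definition,
\[
G_n(q)\le\frac{[ks]}k\le s<\frac{[ks]+1}k\le G_n(q+).
\]
As $W$ and $w$ are continuous, both $G_n(q)$ and $G_n(q+)$ lie in the interval with centre $q+W(q)/\sqrt k$ and radius $\delta_nw(q)/\sqrt k$. That interval therefore contains $s$ and has length at least $1/k$:
\begin{equation}\label{eq:two}
|\sqrt k(s-q)-W(q)|\le\delta_nw(q),\qquad k^{-1/2}\le2\delta_nw(q).
\end{equation}
The second inequality gives $w(q)\ge k^{-1/2}>w(k^{-2})$. So $q>k^{-2}$, and hence $w(q)\le3\sqrt q\log k$. With $L:=3(K+1)\log k$, \eqref{eq:two} now yields
\begin{equation}\label{eq:L}
|s-q|\le L\sqrt{q/k},\qquad1\le L\sqrt{kq}.
\end{equation}
In particular $q-s\to0$ uniformly.

From now on let $s\ge1/(2k)$. Dividing the first inequality in \eqref{eq:L} by $q$ and by $\sqrt q+\sqrt s$, respectively, we get
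\begin{equation}\label{eq:ratio}
\frac sq\le1+\frac L{\sqrt{kq}}\le1+L^2,\qquad\sqrt q\le\sqrt s+\frac L{\sqrt k}\le(1+\sqrt2L)\sqrt s.
\end{equation}
So both $q/s$ and $s/q$ are at most $6L^2$. By \eqref{eq:h}, $s^{\gamma+1}(h(q)-h(s))=s\,h(q/s)$. Since $h(1)=0$, $h'(1)=-1$ and $h''(y)=(\gamma+1)y^{-\gamma-2}$, Taylor's formula and \eqref{eq:L} give
\[
\sqrt k\,\bigl|s\,h(q/s)-(s-q)\bigr|\le|\gamma+1|\,(6L^2)^{|\gamma+2|}\,\frac{\sqrt k\,(s-q)^2}{s}\le\frac{|\gamma+1|\,(6L^2)^{|\gamma+2|+2}}{\sqrt k}.
\]
This tends to $0$ even after multiplication by $s^{-\eta}\le(2k)^\eta$.

It remains to treat $D_n(s):=|\sqrt k(s-q)-W(s)|$. By \eqref{eq:two},
\[
D_n(s)\le\delta_nw(q)+|W(q)-W(s)|.
\]
This bound tends to $0$ uniformly, because $W$ is uniformly continuous. It is also at most $(K+1)(w(q)+w(s))$. Fix $\beta\in(\eta,1/2)$. By \eqref{eq:ratio}, $q\le\max(4s,4L^2/k)$, so $w(q)=O(s^\beta+k^{-\beta})=O(s^\beta)$. Hence $D_n(s)=O(s^\beta)$, and
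\[
s^{-\eta}D_n(s)=\bigl(s^{-\beta}D_n(s)\bigr)^{\eta/\beta}D_n(s)^{1-\eta/\beta}\longrightarrow0
\]
uniformly.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} b)}]
Fix an outcome for which the $Y_j$ are continuous and \eqref{eq:key} holds for all $T$. Let $v_1\le\cdots\le v_N$ be the ordered $V_{i,j}$, so that $G_n=\sum_jG_{n,j}(\cdot,1)$. The function $W=w\sum_jY_j(\cdot,1)$ is continuous and bounded by a multiple of $w$ on $[0,2T]$. Summing \eqref{eq:key} over $j$ at $t=1$ gives $\delta_n\to0$, because $\sum_jC_j(1)=1$. So Lemma \ref{lem:inv} applies. For large $n$ and all $0\le s\le T$ we have $0<q_n(s)<\infty$, and then \eqref{eq:V} gives
\begin{equation}\label{eq:os}
X_{N-[ks]:N}=b+ah(q_n(s)).
\end{equation}
The conclusion of the lemma with $\eta=1/2-\eps$ is b).
\end{proof}

\begin{rem}
Independence in time and condition (i) enter only through \eqref{eq:key}. Part b) therefore holds under any form of dependence for which \eqref{eq:key} is available with a continuous limit of order $w$.
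\end{rem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:C}}]
By \eqref{eq:V} and \eqref{eq:os}, for large $n$ and $0\le s\le T\vee1$, we have $X_{i,j}>X_{N-[ks]:N}$ if and only if $V_{i,j}<q_n(s)$. With $q=q_n(1)$ this gives
\[
\sqrt k\bigl(\widehat C_j(t)-C_j(t)\bigr)=\sqrt k\bigl(G_{n,j}(q,t)-qC_j(t)\bigr)-\sqrt k(1-q)\,C_j(t).
\]
As $q\to1$, the first term tends to $W_j(1,C_j(t))$ uniformly in $t$, by \eqref{eq:key} and continuity. By \eqref{eq:two}, $\sqrt k(1-q)\to W(1)$. This proves the first statement.

For the second, let $H_n(s_1,s_2,t):=k^{-1}\sum_{i\le nt}\one_{\{V_{i,j_1}<s_1,\,V_{i,j_2}<s_2\}}$. By \eqref{eq:joint} its mean tends to $\sigma_{j_1,j_2}(s_1,s_2,t,t)$, and its variance is at most $EH_n/k\to0$. Since $H_n$ is non-decreasing in each argument and the limit is continuous, $H_n$ converges in probability uniformly on $[0,2T]^2\times[0,1]$. The estimator in the theorem equals $H_n(q_n(s_1),q_n(s_2),t)$, and $q_n(s)\to s$ uniformly on $[0,T]$.
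\end{proof}

\begin{thebibliography}{99}

\bibitem[Chen et~al.(2021)]{CLZ21}
Chen, L., Li, D., and Zhou, C. (2021). Distributed inference for tail empirical and quantile processes. arXiv:2108.01327.

\bibitem[Drees et~al.(2006)]{DHL06}
Drees, H., de Haan, L., and Li, D. (2006). Approximations to the tail empirical distribution function with application to testing extreme value conditions. \emph{J. Statist. Plann. Inference}, 136:3498--3538.

\bibitem[Einmahl et~al.(2022)]{EFHNZ}
Einmahl, J. H. J., Ferreira, A., de Haan, L., Neves, C., and Zhou, C. (2022). Spatial dependence and space-time trend in extreme events. \emph{Ann. Statist.}, 50:30--52. arXiv:2003.04265.

\bibitem[Einmahl et~al.(2016)]{EHZ16}
Einmahl, J. H. J., de Haan, L., and Zhou, C. (2016). Statistics of heteroscedastic extremes. \emph{J. R. Statist. Soc. B}, 78:31--51.

\bibitem[Einmahl and He(2023)]{EH23}
Einmahl, J. H. J. and He, Y. (2023). Extreme value inference for heterogeneous power law data. \emph{Ann. Statist.}, 51:1331--1356.

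\bibitem[de Haan and Ferreira(2006)]{HF06}
de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.

\bibitem[de Haan et~al.(2015)]{HKN15}
de Haan, L., Klein Tank, A., and Neves, C. (2015). On tail trend detection: modeling relative risk. \emph{Extremes}, 18:141--178.

\bibitem[Hu and Hou(2024)]{HH24}
Hu, Y. and Hou, Y. (2024). Bootstrap-based inference for bivariate heteroscedastic extremes with a changing tail copula. arXiv:2411.15819.

\bibitem[Jennessen and B\"ucher(2024)]{JB24}
Jennessen, T. and B\"ucher, A. (2024). Weighted weak convergence of the sequential tail empirical process for heteroscedastic time series with an application to extreme value index estimation. \emph{Extremes}, 27:163--184.

\bibitem[Marcus and Zinn(1984)]{MZ84}
Marcus, M. B. and Zinn, J. (1984). The bounded law of the iterated logarithm for the weighted empirical distribution process in the non-i.i.d.\ case. \emph{Ann. Probab.}, 12:335--360.

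\bibitem[O'Reilly(1974)]{OR74}
O'Reilly, N. E. (1974). On the weak convergence of empirical processes in sup-norm metrics. \emph{Ann. Probab.}, 2:642--651.

\bibitem[van der Vaart and Wellner(1996)]{VW96}
van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem[Vervaat(1972)]{V72}
Vervaat, W. (1972). Functional central limit theorems for processes with positive drift and their inverses. \emph{Z. Wahrsch. Verw. Gebiete}, 23:245--253.

\bibitem[Wichura(1969)]{W69}
Wichura, M. J. (1969). Inequalities with applications to the weak convergence of random processes with multi-dimensional time parameters. \emph{Ann. Math. Statist.}, 40:681--687.

\end{thebibliography}
\end{document}
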